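\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\td}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\pv}{\mathop{\mathrm{PV}}\!\!}
\DeclareMathOperator{\RePart}{Re}
\DeclareMathOperator{\ImPart}{Im}
\DeclareMathOperator{\supp}{supp}

\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}

\begin{document}

\title[Uniqueness and analyticity of the Lambert-W solution]
{Uniqueness and maximal analyticity of the Lambert-W solution of the
noncommutative $\Phi^4$-model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
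We show that the Dyson-Schwinger equation for the planar 2-point function
of the noncommutative $\lambda\phi^4_2$-model has a positive solution for
every real $\lambda$, and that this solution is unique if and only if
$\lambda\geq0$. We also write the Lambert-W solution of Panzer and
Wulkenhaar as a Fredholm series and find its maximal domain of holomorphy
in $\lambda$. This domain contains $(-1,\infty)$, and the radius of
convergence is $1$ rather than $1/\log4$. The main tools are an
$L^1$-contraction, a resultant identity and a deformation of the spectral
curve.
\end{abstract}

\maketitle

\section{Introduction}

This paper settles existence and uniqueness of positive solutions
$G\colon[0,\infty)^2\to\R$ of the equation
\begin{align}
(1+a+b)G(a,b)=1
&+\lambda\int_0^\infty\!\!\td p\,
\Big(\frac{G(p,b)-G(a,b)}{p-a}+\frac{G(a,b)}{1+p}\Big)\nonumber\\
&+\lambda\int_0^\infty\!\!\td q\,
\Big(\frac{G(a,q)-G(a,b)}{q-b}+\frac{G(a,b)}{1+q}\Big)\label{NLIQ}\\
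&-\lambda^2\int_0^\infty\!\!\td p\int_0^\infty\!\!\td q\,
\frac{G(a,b)G(p,q)-G(a,q)G(p,b)}{(p-a)(q-b)}\nonumber
\end{align}
for the planar 2-point function of the $\lambda\phi^4$-model on the Moyal
plane. Put
\[
X(u):=u-1+\lambda\log u .
\]
For $\lambda>0$ the positive root of $X(x_a)=a$ is the Lambert function
\cite{Knuth} $x_a=\lambda W_0(\frac1\lambda e^{(1+a)/\lambda})$. Panzer and
Wulkenhaar \cite[Theorem~1]{PW} proved that
\begin{align}
G_\lambda(a,b)&=\frac{(1+a+b)\exp N_\lambda(a,b)}{(a+x_b)(b+x_a)}\;,
\label{PW-G}\\
N_\lambda(a,b)&=\frac1{2\pi\iu}\int_{-\infty}^\infty\!\!\td t\,
\log\Big(1-\frac{\lambda\log(\frac12-\iu t)}{a+\frac12+\iu t}\Big)
\frac{\partial}{\partial t}
\log\Big(1-\frac{\lambda\log(\frac12+\iu t)}{b+\frac12-\iu t}\Big)
\label{PW-N}
\end{align}
solves \eqref{NLIQ} for $\lambda>0$ and is holomorphic in $\lambda$ near
$(-1/\log4,\infty)$. It is the only solution that is analytic at
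$\lambda=0$. They left open whether there are other solutions at a fixed
value of $\lambda$.

We work in the usual H\"older class for singular integrals over a
half-line. Let $\cH$ consist of the functions $G$ for which
$G(\frac1s-1,\frac1t-1)$ extends to a H\"older continuous function on
$[0,1]^2$, of any exponent, that vanishes for $st=0$. No symmetry is
assumed. We call $G$ \emph{positive} if $G(a,b)>0$ for all $a,b\geq0$.
Finally, let
\begin{equation}
\Omega:=[0,\infty)\cup
\big\{-re^{\iu\alpha}\colon |\alpha|<\pi,\ 0<r<e^{1-\alpha\cot\alpha}\big\}.
\label{Omega}
\end{equation}
This is a star-shaped domain which contains the unit disc and meets $\R$
in $(-1,\infty)$.

\begin{Theorem}\label{thm:main}
Equation \eqref{NLIQ} has a positive solution in $\cH$ for every real
$\lambda$, and this solution is unique if and only if $\lambda\geq0$.
More precisely:
\begin{enumerate}
\item[(a)] For $\lambda\geq0$, the only positive solution in $\cH$ is
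$G_\lambda$.
\item[(b)] For every $\lambda<0$ there is a family of distinct positive
symmetric solutions in $\cH$, parametrised by the real functions
$\varphi\in C_c^\infty((1,2))$ of sufficiently small $C^1$-norm.
\item[(c)] $G_\lambda(a,b)$ extends holomorphically to $\lambda\in\Omega$,
where it belongs to $\cH$ and solves \eqref{NLIQ}. There is no larger domain
to which it extends for all $a,b\geq0$. In particular, the radius of
convergence in $\lambda$ common to all $a,b$ is exactly $1$. For real
$\lambda>-1$, the function $G_\lambda$ is positive if and only if
$\lambda>-1/\log4$.
\item[(d)] For every $\lambda>0$ there is a continuum of real symmetric
solutions in $\cH$ that take negative values. Positivity can therefore not
be omitted from \textup{(a)}.
\end{enumerate}
\end{Theorem}

Part (c) corrects the value $1/\log4$ given for the radius of convergence in
\cite[Theorem~1]{PW}. The point $\lambda=-1/\log4$ is a logarithmic
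singularity of $N_\lambda(0,0)$, but it is merely a zero of
$G_\lambda(0,0)$. The proof yields a formula that is valid on all of
$\Omega$:
\begin{equation}
G_\lambda(a,b)=\frac1{x+y-1}\sum_{n=0}^\infty\frac{(-\lambda^2)^n}{(n!)^2}
\int_{[0,\infty)^{2n}}
\frac{\det\big(\frac1{1+s_i+t_j}\big)^2\;\td^ns\,\td^nt}
{\prod_{i=1}^n(x+s_i)f_y(1+s_i)\,(y+t_i)f_x(1+t_i)}\;.
\label{series}
\end{equation}
Here $x=x_a$, $y=x_b$ and
\begin{equation}
f_x(u):=\frac{X(u)-X(x)}{u-x}
=1+\lambda\int_0^\infty\frac{\td s}{(x+s)(u+s)}\;.
\label{fx}
\end{equation}

The uniqueness problem goes back to Grosse and Wulkenhaar \cite{GW12}, who
traced it to the homogeneous solutions of a Carleman equation. They studied
that linear equation in \cite{GW14}, in four dimensions and with a cut-off.
Grosse, Hock and Wulkenhaar generalised \eqref{PW-G} to other spectral
measures \cite{GHW} and made it explicit in four dimensions \cite{GHW4};
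see \cite{BGHW} for a review. These generalisations construct one solution
from an ansatz. We know of no earlier uniqueness theorem for \eqref{NLIQ}
at fixed coupling, and of no continuation past $-1/\log4$. The domain
$\Omega$ itself appears in \cite{PW} under the name $\Omega_K$, as the domain
of the Lambert function $x_a$ alone.

Sec.~\ref{sec:bvp} recalls the boundary value problem of \cite{PW}, and
sec.~\ref{sec:unique} proves uniqueness. In sec.~\ref{sec:det} we derive
\eqref{series} for small $\lambda$, and in sec.~\ref{sec:hol} we deduce
part (c). Parts (b) and (d) are proved in sec.~\ref{sec:neg} and
sec.~\ref{sec:sign}. Sec.~\ref{sec:discussion} lists what remains open.

\section{The boundary value problem}\label{sec:bvp}

Logarithms and arguments are principal values, and $c,C$ are positive
constants that may change from line to line. Let
$\cS:=\C\setminus[0,\infty)$. A superscript $\pm$ denotes the boundary value
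on $(0,\infty)$ from above or below. We write
\[
\cC[h](w):=\int_0^\infty\frac{h(q)\,\td q}{q-w}\;,\qquad
H_b[h]:=\frac1\pi\pv\int_0^\infty\frac{h(q)\,\td q}{q-b}\;.
\]
We use the following standard facts \cite{Gakhov,Musk}. Let $h$ be H\"older
continuous in $\frac1{1+q}\in[0,1]$ and zero at $q=\infty$. Then $\cC[h]$ has
locally H\"older continuous boundary values $\pi H_b[h]\pm\iu\pi h(b)$. It is
$\bigO(|w|^{-\gamma})$ at infinity for some $\gamma>0$, and
$\cC[h](w)+h(0)\log(-w)$ is bounded near $0$. These estimates are uniform in
$\arg w$. They are compatible with H\"older dependence on a parameter, so
for $G\in\cH$ they can be applied in the two variables in either order.
Conversely, Cauchy's theorem gives:
\begin{itemize}
\item[(C)] If $F$ is holomorphic on $\cS$, continuous up to both sides of
$(0,\infty)$, $o(1)$ at infinity and $\bigO(|w|^{-1/2})$ at $0$, then
$F=\cC[(F^+-F^-)/(2\pi\iu)]$.
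\end{itemize}

For $G\in\cH$ and bounded $a,b$, the numerator of the double integral in
\eqref{NLIQ} is at most $Cm_a(p)m_b(q)$, where
$m_a(p)=\min(|p-a|,\frac1{1+p})^\gamma$. The constants depend only on the
bound for $a,b$ and on the H\"older exponent and norm of $G$. So all
integrals in \eqref{NLIQ} converge absolutely and are continuous in $(a,b)$,
and it suffices to consider $a,b>0$. Define
\[
u_1(a,b):=1+\lambda\pi H_b[G(a,\bullet)]\;,\qquad
u_2(a,b):=1+\lambda\pi H_a[G(\bullet,b)]\;,
\]
and, for $z,w\in\cS$,
\begin{align}
U(a,w)&:=1+\lambda\,\cC[G(a,\bullet)](w)\;,\nonumber\\
V(a,w)&:=1+a+w-\lambda\log a-\lambda\log(-w)
+\lambda\,\cC[u_2(a,\bullet)-1](w)\;,\label{UV}\\
\Psi(z,w)&:=1+z+w-\lambda\log(-z)-\lambda\log(-w)
+\lambda^2\!\int_0^\infty\!\!\!\int_0^\infty\!
\frac{G(p,q)\,\td p\,\td q}{(p-z)(q-w)}\;.\nonumber
\end{align}
Then $\Psi(a\pm\iu0,w)=V(a,w)\pm\iu\pi\lambda U(a,w)$. With
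$T:=\frac12(V^++V^-)$ we have
\begin{gather}
U^\pm=u_1\pm\iu\pi\lambda G\;,\qquad V^\pm=T\pm\iu\pi\lambda u_2\;,
\label{UVpm}\\
\Psi^{\alpha\beta}=T+\iu\pi\lambda(\alpha u_1+\beta u_2)
-\alpha\beta\pi^2\lambda^2G\qquad(\alpha,\beta=\pm)\;.\label{Psipm}
\end{gather}
The next statement is the reformulation found in \cite[sec.~3]{PW}, with the
cut-off removed.

\begin{Lemma}\label{lem:bvp}
For $G\in\cH$ and $\lambda\neq0$, equation \eqref{NLIQ} is equivalent to
$TG=u_1u_2$, and also to $\Psi^{++}\Psi^{--}=\Psi^{+-}\Psi^{-+}$.
\end{Lemma}

\begin{proof}
We have $T=1+a+b-\lambda\log(ab)+\lambda^2\pi^2H_aH_b[G]$. Split the
integrals in \eqref{NLIQ} into principal values and use
$\pv\int_0^\infty(\frac1{p-a}-\frac1{1+p})\td p=-\log a$. The result is
$TG=u_1u_2$. By \eqref{Psipm},
$\Psi^{++}\Psi^{--}-\Psi^{+-}\Psi^{-+}=4\pi^2\lambda^2(u_1u_2-TG)$.
\end{proof}

\section{Uniqueness for positive coupling}\label{sec:unique}

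Throughout this section $\lambda>0$. We first show that every positive
solution satisfies a two-function version of the angle equation of
\cite{PW}. There the angle equation was obtained by discarding a homogeneous
solution. Put
\[
\theta(x):=\tfrac1\pi\arg(x+\iu\pi\lambda)\in(0,1)\;,\qquad
\theta'(x)=-\frac{\lambda}{x^2+\pi^2\lambda^2}\;.
\]

\begin{Lemma}\label{lem:angle}
Let $G\in\cH$ be a positive solution. There are $\gamma\in(0,1)$ and
continuous real functions $F_1,F_2$ on $(0,\infty)$ such that
\begin{gather}
F_i(a)=a-\lambda\log a+\bigO\big((1+a)^{1-\gamma}\big)\;,\label{Fbound}\\
\log U(a,w)=\cC\big[\theta(a+F_2(\bullet))\big](w)\;,\label{Uexp}\\
F_1(a)=1+a-\lambda\log a+\lim_{t\to\infty}
\Big(\int_0^\infty\!\frac{t\,\theta(a+F_2(q))}{q+t}\,\td q-\lambda\log t\Big)\;.
\label{Ffix}
\end{gather}
Equation \eqref{Ffix} also holds with $F_1$ and $F_2$ exchanged.
\end{Lemma}

\begin{proof}
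Fix $a>0$. Since $\lambda G>0$, the imaginary part of $U(a,w)$ has the sign
of $\ImPart w$, and $U\geq1$ for $w<0$. Also $\ImPart U^\pm\neq0$, and
$|U|\to\infty$ as $w\to0$. Hence $V/U$ is holomorphic on $\cS$, continuous up
to the cut and bounded near $0$. By \eqref{UVpm} and Lemma~\ref{lem:bvp},
\[
V^+U^--V^-U^+=2\pi\iu\lambda(u_1u_2-TG)=0\;.
\]
So $V/U$ is entire. It is $w+o(w)$ at infinity and real for $w<0$, whence
\begin{equation}
V(a,w)=(w+F_1(a))\,U(a,w)\label{VU}
\end{equation}
with $F_1(a)\in\R$. The jump of \eqref{VU} gives $u_2=(b+F_1(a))G$.

The transpose $G(b,a)$ is again a positive solution. It provides $F_2$ with
$u_1=(a+F_2(b))G$, that is
\[
U^\pm(a,b)=(a+F_2(b)\pm\iu\pi\lambda)\,G(a,b)\;.
\]
Now (C), applied to $\log U$, gives \eqref{Uexp}. By \eqref{VU} and
\eqref{UV},
\[
t\log U(a,-t)=F_1(a)-1-a+\lambda\log a+\lambda\log t+o(1)
\qquad(t\to\infty)\;,
\]
which is \eqref{Ffix}.

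Finally let $g(a):=\int_0^\infty G(a,q)\frac{\td q}{1+q}>0$. This function is
H\"older continuous in $\frac1{1+a}$ and vanishes at infinity. At $w=-1$,
equation \eqref{VU} reads
\[
F_1(a)=1+\frac{a-\lambda\log a+\lambda^2\pi H_a[g]}{1+\lambda g(a)}\;.
\]
As $\pi H_a[g]=-g(0)\log a+\bigO(1)$ near $0$, this implies \eqref{Fbound}.
The statements for $F_2$ follow by transposition.
\end{proof}

\begin{Proposition}\label{prop:unique}
For $\lambda>0$ there is at most one positive solution in $\cH$.
\end{Proposition}

\begin{proof}
Let $F_i$ and $\tilde F_i$ belong to two positive solutions, and put
$\Delta_i:=|F_i-\tilde F_i|$. By \eqref{Fbound}, all four functions are
bounded below by $q/2-C_0$ for some $C_0$, and
$\Delta_i(q)\leq C(1+q)^{1-\gamma}$. From \eqref{Ffix} we get
\begin{equation}
\Delta_1(a)\leq\int_0^\infty
\big|\theta(a+F_2(q))-\theta(a+\tilde F_2(q))\big|\,\td q\;.\label{Delta}
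\end{equation}
The mean value theorem bounds the right-hand side by
\[
C\int_0^\infty\frac{(1+q)^{1-\gamma}}{(1+a+q)^{2}}\,\td q
\leq C(1+a)^{-\gamma}\;.
\]
In the same way $\Delta_2(b)\leq C(1+b)^{-\gamma}$.

Since $\theta$ decreases to $0$, we have for $x\leq y$
\[
\int_0^\infty|\theta(a+x)-\theta(a+y)|\,\td a
=\int_x^y\theta(t)\,\td t\leq\theta(x)\,(y-x)\;.
\]
Integration of \eqref{Delta} over $a$ therefore gives
\[
\|\Delta_1\|_{L^1}\leq\int_0^\infty\theta(q/2-C_0)\,\Delta_2(q)\,\td q\;.
\]
The right-hand side is finite because $\theta(x)=\bigO(1/x)$ as
$x\to+\infty$. It is also at most $\theta(-C_0)\|\Delta_2\|_{L^1}$, and
$\theta(-C_0)<1$. The same holds with the indices exchanged, so
$\Delta_1=\Delta_2=0$. By \eqref{Uexp} the two solutions have the same $U$,
and hence they agree by \eqref{UVpm}.
\end{proof}

For $\lambda>0$, the substitution $t\mapsto-t$ shows that $N_\lambda$ is real,
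so $G_\lambda$ is positive. We shall see in Proposition~\ref{prop:cont} that
$G_\lambda\in\cH$. As the case $\lambda=0$ is trivial, this proves
Theorem~\ref{thm:main}(a).

\section{A determinant formula}\label{sec:det}

For functions $A,B$ without zeros on the line $\RePart u=\frac12$, whose
logarithms are continuous there and vanish at both ends, we set
\[
\{A,B\}:=\frac1{2\pi\iu}\int_{\frac12+\iu\infty}^{\frac12-\iu\infty}
\log A(u)\;\td\log B(1-u)\;.
\]
All such integrals below converge absolutely. The bracket is additive under
products in each slot, and symmetric by partial integration. If $\log A$ is
holomorphic on $\RePart u\geq\frac12$ and vanishes at infinity, the residue
theorem gives
\begin{equation}
\Big\{A,\frac{u+p}{u+q}\Big\}=\log A(1+p)-\log A(1+q)
\qquad\text{for }\RePart p,\RePart q>-\tfrac12\;.\label{res}
\end{equation}
Thus $\exp\{A,B\}$ is a resultant when $A$ and $B$ are rational.

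For complex measures on $[0,\infty)$ with
$\|\mu\|:=\int\frac{|\td\mu(s)|}{1+2s}<\infty$, define
\begin{equation}
D(\mu,\nu):=\sum_{n=0}^\infty\frac{(-1)^n}{(n!)^2}\int
\det\Big(\frac1{1+s_i+t_j}\Big)_{i,j\leq n}^2\;
\prod_{i=1}^n\td\mu(s_i)\,\td\nu(t_i)\;.\label{D}
\end{equation}
The entry $\frac1{1+s+t}$ is the scalar product of $e^{-(s+1/2)r}$ and
$e^{-(t+1/2)r}$ in $L^2(\R_+,\td r)$. By Gram's inequality, the squared
determinant is at most $\prod_i\frac1{(1+2s_i)(1+2t_i)}$. So the $n$-th term
is bounded by $(\|\mu\|\|\nu\|)^n/(n!)^2$. Consequently $D$ is an entire
function of $(\mu,\nu)$, and $D$ and its derivative are bounded on bounded
sets.

The following identity is a Cauchy-kernel relative of the formulae for
resultants in \cite{GT}, which are in turn related to Szeg\H{o}'s strong
limit theorem.

\begin{Lemma}\label{lem:det}
Let $A(u)=1+\int\frac{\td m_A(s)}{s+u}$ and
$B(u)=1+\int\frac{\td m_B(t)}{t+u}$ with $\|m_A\|,\|m_B\|<\frac12$. Then
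\[
\exp\{A,B\}=D(\mu,\nu)\;,\qquad\text{where}\quad
\td\mu(s)=\frac{\td m_A(s)}{B(1+s)}\;,\quad
\td\nu(t)=\frac{\td m_B(t)}{A(1+t)}\;.
\]
\end{Lemma}

\begin{proof}
On $\RePart u\geq\frac12$ we have $|A-1|\leq2\|m_A\|<1$, and likewise for $B$.
Suppose first that $m_A=\sum_i\alpha_i\delta_{s_i}$ and
$m_B=\sum_j\beta_j\delta_{t_j}$ are finite sums. Then
$A(u)=\prod_i\frac{u+\hat s_i}{u+s_i}$, where the $\hat s_i$ are the
eigenvalues of the matrix $(s_i\delta_{ik}+\alpha_i)_{i,k}$. Define
$\hat t_j$ in the same way.

On doubly indexed vectors $(v_{ij})$, let $S$ be multiplication by
$1+s_i+t_j$, and put $(Pv)_{ij}=\alpha_i\sum_kv_{kj}$ and
$(Qv)_{ij}=\beta_j\sum_lv_{il}$. The eigenvalues of $S+P+Q$ are
$1+\hat s_i+\hat t_j$. Hence \eqref{res} gives
\[
\exp\{A,B\}=\prod_{i,j}
\frac{(1+\hat s_i+\hat t_j)(1+s_i+t_j)}{(1+s_i+\hat t_j)(1+\hat s_i+t_j)}
=\frac{\det(1+S^{-1}(P+Q))}{\prod_jA(1+t_j)\prod_iB(1+s_i)}\;.
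\]
The operator $P+Q$ factors through the column and row sums of $v$. By
$\det(1+LR)=\det(1+RL)$, the numerator equals
\[
\det\begin{pmatrix}
\mathrm{diag}\,A(1+t_j)&\big(\frac{\beta_j}{1+s_i+t_j}\big)_{j,i}\\[1ex]
\big(\frac{\alpha_i}{1+s_i+t_j}\big)_{i,j}&\mathrm{diag}\,B(1+s_i)
\end{pmatrix}.
\]
A Schur complement leaves $\exp\{A,B\}=\det(1-\mu K\nu K^T)$, with
$K_{ij}=\frac1{1+s_i+t_j}$ and $\mu,\nu$ read as diagonal matrices. By the
Cauchy-Binet formula this is \eqref{D}.

In general, move the mass of $\frac{\td m_A(s)}{1+2s}$ in each interval
$[\frac kN,\frac{k+1}N)$ with $k<N^2$ to the left endpoint, and discard the
rest. Do the same for $m_B$. The norms do not increase. As $N\to\infty$, the
approximants of $A$ and $B$ converge uniformly on $\RePart u\geq\frac12$, and
their derivatives converge in $L^1$ of the line $\RePart u=\frac12$. So the
brackets converge. Each term of \eqref{D} converges by weak convergence of
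the measures, and the bound above lets us sum the limits.
\end{proof}

We denote the right-hand side of \eqref{series} by
\begin{equation}
g(x,y,\lambda):=\frac{D(\mu,\nu)}{x+y-1}\;,\quad
\td\mu=\frac{\lambda\,\td s}{(x+s)f_y(1+s)}\;,\quad
\td\nu=\frac{\lambda\,\td t}{(y+t)f_x(1+t)}\;.\label{g}
\end{equation}
This function is holomorphic near every point at which
$x,y\notin(-\infty,0]$, $x+y\neq1$, and $f_x,f_y$ have no zero on
$[1,\infty)$.

For real $\lambda>-1$, let $x_a$ be the root of $X(x_a)=a$ in $[1,\infty)$.
The measure in \eqref{fx} with $x=x_a$ has norm at most $|\lambda|\log2$.
So Lemma~\ref{lem:det} gives
\begin{equation}
g(x_a,x_b,\lambda)=\frac{\exp\{f_{x_a},f_{x_b}\}}{x_a+x_b-1}
\qquad\text{for }-\tfrac1{\log4}<\lambda<\tfrac1{\log4}\;.\label{gexp}
\end{equation}

\begin{Proposition}\label{prop:small}
For $0<\lambda<1/\log4$ one has $G_\lambda(a,b)=g(x_a,x_b,\lambda)$.
\end{Proposition}

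\begin{proof}
Put $r_a(u):=\frac{u-x_a}{u-1-a}$. Then
$1-\frac{\lambda\log u}{1+a-u}=f_{x_a}(u)r_a(u)$, so that
$N_\lambda(a,b)=\{f_{x_a}r_a,f_{x_b}r_b\}$. The function $\log f_{x_a}$ is
holomorphic to the right of the contour, and $\log r_a$ to its left. Hence
the two mixed brackets vanish. Closing the contour to the left gives
\[
\exp\{r_a,r_b\}=\frac{r_a(-b)}{r_a(1-x_b)}
=\frac{(b+x_a)(a+x_b)}{(1+a+b)(x_a+x_b-1)}\;.
\]
Insert this into \eqref{PW-G} and compare with \eqref{gexp}.
\end{proof}

\section{Holomorphic extension}\label{sec:hol}

\subsection{The Lambert function on $\Omega$}

The continuation of $x_a$ to $\Omega$ is described in \cite[sec.~6]{PW} in
terms of the branches of $W$. We need uniform bounds and give a direct
argument.

\begin{Lemma}\label{lem:x}
The root $x_a$ extends holomorphically to $\lambda\in\Omega$, with
$x_a\notin(-\infty,0]$ and $X(x_a)=a$. If $\lambda=-re^{-\iu\beta}\in\Omega$
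with $0<\beta<\pi$, then $-\beta<\arg x_a<0$ for $a>0$. For $\lambda$ in a
compact subset of $\Omega$ and all $a,b,s\geq0$,
\begin{equation}
\begin{gathered}
|x_a+s|\geq c(1+a+s)\;,\qquad |x_a+x_b-1|\geq c(1+a+b)\;,\\
|\partial_ax_a|\leq C\;,\qquad |f_{x_a}(1+s)|\geq c\;.
\end{gathered}\label{xbounds}
\end{equation}
\end{Lemma}

\begin{proof}
We set $x_a=e^{\ell(a)}$, where $\ell'=1/(e^\ell+\lambda)$ and $\ell(0)=0$.
Then $e^\ell+\lambda\ell=1+a$. For real $\lambda>-1$ the solution exists for
all $a\geq0$ and increases. By conjugation it remains to treat
$\lambda=-re^{-\iu\beta}$ with $0<\beta<\pi$. Writing
$\ell=\sigma-\iu\vartheta$, we have
\begin{equation}
r\sigma\sin\beta+r\vartheta\cos\beta-e^\sigma\sin\vartheta=0\;.\label{level}
\end{equation}
Initially $\vartheta'>0$. A return to $\vartheta=0$ would force $\sigma=0$
and hence $a=0$. At $\vartheta=\beta$, maximising over $\sigma$ shows that the
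left-hand side of \eqref{level} is at most
$r\sin\beta\,(\log r-1+\beta\cot\beta)$. This is negative by \eqref{Omega}.

So $0<\vartheta<\beta$. On bounded $a$-intervals $\ell$ stays bounded, and
$e^\ell$ stays away from $-\lambda$. The solution is therefore global, and it
is holomorphic in $\lambda$. By \eqref{level}, $\sigma$ is bounded below,
which implies $x_a/a\to1$.

For large $a$ and bounded $\lambda$, Rouch\'e's theorem gives exactly one root
of $X=a$ in $|u-a|<a/2$, and this root is $a+\bigO(\log a)$. If $x_a$
coincides with it at one large value of $a$, then by continuity it does so
for nearby $\lambda$ and all larger $a$. Thus $x_a=a+\bigO(\log(2+a))$
locally uniformly in $\lambda$.

Together with compactness, this gives the first and third bound in
\eqref{xbounds}. It also gives the second, since $x_a+x_b\neq1$: either both
roots are real and at least $1$, or $\ImPart(x_a+x_b)\neq0$.

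For the last bound, $f_{x_a}(1+s)$ is the mean of $X'(u)=1+\lambda/u$ over the
segment from $x_a$ to $1+s$. For real $\lambda$ we have $X'>0$ there. For
$\lambda=-re^{-\iu\beta}$ we have $\ImPart X'>0$ on the convex sector
$-\beta<\arg u\leq0$. So $f_{x_a}(1+s)\neq0$, and by \eqref{fx} it tends to
$1$ uniformly as $a+s\to\infty$.
\end{proof}

\subsection{Continuation of the solution}

We call a function $h(a,b)$ \emph{tame} if
$|h|+(1+a)|\partial_ah|+(1+b)|\partial_bh|$ is bounded. Products and
exponentials of tame functions are tame. If $h$ is tame, then
$h/(1+a+b)$ is Lipschitz in $(\frac1{1+a},\frac1{1+b})$ and belongs to $\cH$.

\begin{Proposition}\label{prop:cont}
The function $g(x_a,x_b,\lambda)$ is holomorphic in $\lambda\in\Omega$,
belongs to $\cH$ and solves \eqref{NLIQ}. It equals $G_\lambda(a,b)$ for all
$\lambda>0$.
\end{Proposition}

\begin{proof}
Holomorphy follows from Lemma~\ref{lem:x}. By \eqref{xbounds}, the norms of
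$\mu$ and $\nu$ in \eqref{g} are bounded. Moreover,
\[
|\partial_af_{x_a}(1+t)|\leq
C\int_0^\infty\frac{\td s}{(1+a+s)^2(1+s)}\leq\frac C{1+a}\;.
\]
So $\|\partial_a\mu\|+\|\partial_a\nu\|\leq C/(1+a)$, and similarly for $b$.
Hence $D(\mu,\nu)$ and $(1+a+b)g(x_a,x_b,\lambda)$ are tame, with bounds that
are locally uniform in $\lambda$. Therefore the function lies in $\cH$, and
all terms of \eqref{NLIQ} are holomorphic on $\Omega$. Both remaining claims
now follow from Proposition~\ref{prop:small}, the result of \cite{PW} quoted
in the introduction, and the identity theorem.
\end{proof}

From now on $G_\lambda$ denotes this continuation.

\subsection{The boundary of $\Omega$}

\begin{Proposition}\label{prop:max}
For every non-real $\lambda_*\in\partial\Omega$ there are $a,b\geq0$ such that
$\partial_\lambda G_\lambda(a,b)$ is unbounded as $\lambda\to\lambda_*$ in
$\Omega$.
\end{Proposition}

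\begin{proof}
We may assume $\lambda_*=-re^{-\iu\beta}$ with $0<\beta<\pi$ and
$\log r=1-\beta\cot\beta$. Until the last paragraph we take
$\lambda=\lambda_*$. Put $x_*:=-\lambda_*$ and
$\Sigma:=\{u\neq0\colon-\beta\leq\arg u\leq0\}$. Then
\[
X'(x_*)=0\;,\qquad a_*:=X(x_*)=\frac{r\beta}{\sin\beta}-1>0\;.
\]
The mean of $X'$ over a segment from $x_*$ to another point of $\Sigma$ is not
zero. Indeed, either $\ImPart X'>0$ inside the segment, or the segment lies
on the ray through $x_*$, where $X'$ is real and changes sign only at $x_*$.
So $x_*$ is the only root of $X=a_*$ in $\Sigma$, and $f_{x_*}$ has no zero on
$[1,\infty)$.

Let $y\to\infty$ in $\Sigma$, with $x$ near $x_*$. Then $f_y\to1$ uniformly on
$[1,\infty)$, and $\|\nu\|=\bigO(|y|^{-1}\log|y|)$. Only the term $n=1$ of
\eqref{D} contributes to $D-1$ at order $1/y$. By dominated convergence,
\[
y\,(D-1)\to-\lambda^2\!\int_0^\infty\!\!\!\int_0^\infty\!
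\frac{\td s\,\td t}{(x+s)(1+s+t)^2f_x(1+t)}
=\lambda\int_1^\infty\frac{f_x'(u)}{f_x(u)}\,\td u=-\lambda\log f_x(1)\;,
\]
for a suitable branch of the logarithm. Hence
$y^2(g-\frac1y)\to1-x-\lambda\log f_x(1)$, uniformly in $x$ near $x_*$. We may
differentiate in $x$. With $f_x(1)=X(x)/(x-1)$ this gives
\[
y^2\,\partial_xg(x_*,y,\lambda_*)\to-1+\frac{\lambda_*}{x_*-1}
=-\frac{1+2\lambda_*}{1+\lambda_*}\neq0\;.
\]
By \eqref{level}, the roots of $X=b$ in $\Sigma$ tend to infinity with $b$.
We can thus fix $b$ so large that, for each such root $y$, we have
$X'(y)\neq0$ and $g$ is holomorphic at $(x_*,y,\lambda_*)$ with
$\partial_xg\neq0$.

Now let $\lambda\to\lambda_*$ radially in $\Omega$. The roots $x_{a_*}$ and
$x_b$ stay in a compact subset of $\Sigma$. So $x_{a_*}\to x_*$, and along a
subsequence $x_b$ tends to one of the above roots $y$. In
\[
\partial_\lambda G_\lambda(a_*,b)=\partial_\lambda g
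-\frac{\log x_{a_*}}{X'(x_{a_*})}\,\partial_xg
-\frac{\log x_b}{X'(x_b)}\,\partial_yg
\]
the second term tends to infinity, while the others stay bounded.
\end{proof}

Every domain that properly contains $\Omega$ contains a non-real point of
$\partial\Omega$. Hence $\Omega$ is maximal. Since $\Omega$ contains the unit
disc and $-1\in\partial\Omega$, the common radius of convergence is $1$.

\subsection{The sign of $G_\lambda$}\label{sec:signG}

Let $-1<\lambda<0$. Then $X$ is convex on $(0,\infty)$, with a negative
minimum at $|\lambda|$. So $X=a$ has a second simple root
$\hat x_a\in(0,|\lambda|)$, which decreases with $a\geq0$. There are no
further roots in $\C\setminus(-\infty,0]$. Indeed, if $X(u)$ is real and
$\vartheta=\arg u\neq0$, then
$|u|=|\lambda|\vartheta/\sin\vartheta>|\lambda|$, and
\[
X(u)=|\lambda|\vartheta\cot\vartheta-1-|\lambda|\log|u|<X(|\lambda|)<0\;.
\]
Note that $\hat x_0<\frac12$ is equivalent to $X(\frac12)<0$, that is, to
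$\lambda>-1/\log4$.

\begin{Proposition}\label{prop:sign}
For $-1<\lambda<0$, the function $G_\lambda(a,b)$ is a positive multiple of
$1-\hat x_a-\hat x_b$.
\end{Proposition}

\begin{proof}
Write $f_{x_a}(u)=\frac{u-\hat x_a}u\,\Phi_a(u)$. The function $\Phi_a$ is
holomorphic and free of zeros on $\C\setminus(-\infty,0]$, positive on
$(0,\infty)$, and tends to $1$ at infinity. For $\lambda>-1/\log4$ we obtain
from \eqref{gexp} and \eqref{res}
\begin{equation}
G_\lambda(a,b)=\frac{1-\hat x_a-\hat x_b}{x_a+x_b-1}\cdot
\frac{\Phi_a(1-\hat x_b)\,\Phi_b(1-\hat x_a)\,\exp\{\Phi_a,\Phi_b\}}
{(1-\hat x_a)(1-\hat x_b)\,\Phi_a(1)\,\Phi_b(1)}\;.\label{factor}
\end{equation}
Near any $\lambda\in(-1,0)$, the function $\Phi_a$ depends holomorphically on
$\lambda$ and remains free of zeros on $\RePart u\geq\frac12$. So both sides
are real-analytic on $(-1,0)$, and \eqref{factor} holds on this whole
interval. The bracket is real, so the last fraction is positive.
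\end{proof}

This completes the proof of Theorem~\ref{thm:main}(c).

\section{Negative coupling}\label{sec:neg}

The solutions in \cite{PW,GHW} are built from the curve
$u\mapsto(X(u),X(1-u))$ and its analogues. For $\lambda<0$ this curve has two
real sheets $x_a$ and $\hat x_a$ over $a\geq0$. Our idea is that \eqref{NLIQ}
constrains only the total jump of $X(1-u)$ over the two sheets. An arbitrary
small part of the jump can be moved from one sheet to the other.

Until sec.~\ref{sec:scale} we fix $\lambda\in(-1/\log4,0)$ and put
$S:=(0,\frac12)\cup(1,\infty)$.

\subsection{A deformation of $X$}

\begin{Lemma}\label{lem:deform}
For every real $\varphi\in C_c^\infty((1,2))$ of small $C^1$-norm there is a
real $j\in C_c^\infty(S)$, of $C^1$-norm $\bigO(\|\varphi\|_{C^1})$, such that
\[
Z(u):=X(u)+\delta(u)\;,\qquad\delta(u):=\int_S\frac{j(t)\,\td t}{u+t-1}\;,
\]
has the following properties.
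\begin{enumerate}
\item[(i)] $Z(1)=0$, and $\RePart Z(u\pm\iu0)<0$ for $\frac12\leq u<1$.
\item[(ii)] For every $a\geq0$, the function $Z-a$ has exactly two zeros off
$(-\infty,0]\cup(1-\supp j)$. They are simple, and from now on we denote them
by $x_a\geq1$ and $\hat x_a\in(0,\frac12)$.
\item[(iii)] $j(x_a)=j(\hat x_a)=:\phi(a)$, where $\supp\phi\subset[1,4]$ and
$\phi=\varphi$ on $[1,2]$. Moreover $j$ vanishes outside the ranges of $x_a$
and $\hat x_a$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix $0\neq\psi\in C_c^\infty((3,4))$ with $\psi\geq0$, and put
$\phi=\varphi+\varkappa\psi$. Let $x^0_p,\hat x^0_p$ be the two roots of $X=p$.
For $x,\hat x\in C([1,4])$ close to $x^0,\hat x^0$, define
\begin{equation}
\delta(u):=-\int_1^4\phi'(p)\,
\log\Big|\frac{u+x_p-1}{u+\hat x_p-1}\Big|\,\td p\;.\label{deltalog}
\end{equation}
This is real-analytic near $u=1$ and near the ranges of $x$ and $\hat x$,
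because $0<\hat x_p<\frac12$ and $x_p>1$. Consider the equations
\[
X(x_p)+\delta(x_p)=p\;,\qquad X(\hat x_p)+\delta(\hat x_p)=p\;,\qquad
\delta(1)=0
\]
for $(x,\hat x,\varkappa)\in C([1,4])^2\times\R$. They depend smoothly on
these unknowns and on $\varphi\in C^1$. For $\varphi=0$ they are solved by
$(x^0,\hat x^0,0)$. The linearisation there is triangular, with diagonal
entries
\[
X'(x^0_p)>0\;,\qquad X'(\hat x_p^0)<0\;,\qquad
\int_1^4\psi(p)\,\frac{\td}{\td p}\log\frac{x^0_p}{\hat x^0_p}\,\td p>0\;.
\]
The implicit function theorem gives a solution at distance
$\bigO(\|\varphi\|_{C^1})$. The functions $x_p$ and $\hat x_p$ are local
inverses of $X+\delta$, so they are smooth, monotone and $C^1$-close to
$x^0,\hat x^0$. Define $j(x_p)=j(\hat x_p):=\phi(p)$, and $j:=0$ elsewhere.
Partial integration turns \eqref{deltalog} into the stated formula for
$\delta$.

Since $j$ is $C^1$-small and supported in a fixed compact subset of $S$, the
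function $\delta$ is uniformly small up to its cuts, and $\delta'$ is small
near $1$. As $X'(1)>0$ and $X<0$ on $[\frac12,1)$, we get (i).

For (ii), consider $X+t\delta-a$ with $0\leq t\leq1$. Its imaginary part does
not vanish on either side of $(-\infty,0)$. Its real part is negative on
both sides of the cuts in $(\frac12,1)$. It tends to infinity at $0$ and at
$\infty$. By the argument principle, the number of zeros does not depend on
$t$, and it equals $2$ by sec.~\ref{sec:signG}. The intermediate value
theorem places one zero in $[1,\infty)$ and one in $(0,\frac12)$. Property
(iii) holds by construction.
\end{proof}

By (ii), $a\mapsto x_a$ is an increasing diffeomorphism of $[0,\infty)$ onto
$[1,\infty)$, with $x_a=a+\bigO(\log(2+a))$. Likewise $a\mapsto\hat x_a$ is a
decreasing diffeomorphism onto $(0,\hat x_0]$, and $\hat x_a$ and its
derivative decay exponentially.

As before we put
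\[
\Phi_a(u):=\frac{u\,(Z(u)-a)}{(u-x_a)(u-\hat x_a)}\;.
\]
This function has no zeros and tends to $1$ at infinity. By (i) it has
positive real part along the cuts in $(\frac12,1)$, so its logarithm is
single-valued. On all cuts it is a positive multiple of $a-Z(u)$. Cauchy's
formula gives
\begin{equation}
\log\Phi_a(u)=\int_S\frac{\xi_a(v)\,\td v}{u+v-1}\;,\qquad
\xi_a(v):=\frac1\pi\arg\big(a-Z(1-v-\iu0)\big)\;.\label{xi}
\end{equation}
We have $-1<\xi_a(v)<0$ for $v>1$, and $\xi_a(v)=0$ for $v<\frac12$ outside
$\supp j$. Also $|\xi_a(v)|\leq C/v$ uniformly in $a$. For later use we
record
\begin{equation}
\frac{Z'(v)}{Z(v)-a}=(\log\Phi_a)'(v)
+\frac1{v-x_a}+\frac1{v-\hat x_a}-\frac1v\;.\label{dlog}
\end{equation}

For $a>0$ define
\[
y_1(a):=Z(1-x_a-\iu0)\;,\qquad y_2(a):=Z(1-\hat x_a+\iu0)\;.
\]
By (iii), $\ImPart y_1=\pi(\phi(a)-\lambda)$ and $\ImPart y_2=-\pi\phi(a)$.
Their sum is $-\pi\lambda$, so that
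\begin{equation}
Q(a,w):=(w-y_1(a))(w-y_2(a))=P(a,w)+\iu\pi\lambda\,(w-w_0(a))\;.\label{Q}
\end{equation}
Here $P$ is a real monic quadratic polynomial in $w$, and
$w_0=\RePart y_2+\frac\phi\lambda\RePart(y_1-y_2)$. The function $w_0$ is
smooth on $[0,\infty)$. By (i) it is negative, provided $\varphi$ is small
enough.

\subsection{The solutions}

Define the symmetric functions
\begin{align*}
M(a,b)&:=\int_S\int_S\frac{\xi_a(v)\,\xi_b(v')}{(v+v'-1)^2}\,\td v\,\td v'\;,\\
\Theta(a,b)&:=\frac{e^{-M(a,b)}\,k_a\,k_b}
{(x_a+x_b-1)(x_a+\hat x_b-1)(\hat x_a+x_b-1)(1-\hat x_a-\hat x_b)}\;,
\end{align*}
where $k_a:=1/\Phi_a(1)=(x_a-1)(1-\hat x_a)/a$.

\begin{Proposition}\label{prop:family}
The function
\begin{equation}
G(a,b):=\Theta(a,b)\,(b-w_0(a))\,(a-w_0(b))\label{Gphi}
\end{equation}
is a positive symmetric solution of \eqref{NLIQ} in $\cH$. Different
$\varphi$ give different solutions.
\end{Proposition}

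\begin{proof}
Positivity and symmetry are clear. The rest of the proof has four steps.

\emph{Step 1: $G\in\cH$.} The factors $k_a$, $(1-\hat x_a-\hat x_b)^{-1}$ and
$\frac{1+a+b}{x_a+x_b-1}$ are tame. The same is true of
$\frac{b-w_0(a)}{\hat x_a+x_b-1}$. For bounded $a$ this is immediate. For
large $a$ we have $w_0(a)=Z(1-\hat x_a)$, so this quotient is the mean of $Z'$
over $[1-\hat x_a,x_b]$, where $Z''(u)=\bigO(u^{-2})$.

Next, $|\partial_a\xi_a(v)|\leq C|a-Z(1-v-\iu0)|^{-2}$. For $v>1$ the modulus
on the right is at least $c(1+|a+p|)$ with $p=v-\lambda\log(v-1)$, and
$\td v\leq C\min(1,e^{p/|\lambda|})\,\td p$. For $v<\frac12$ it is at least
$c(1+a)$ on the support of $\xi_a$. Therefore
$\int_S|\partial_a\xi_a|\,\td v\leq C/(1+a)$, and $M$ is tame. Hence
$(1+a+b)G$ is tame.

\emph{Step 2: a Riemann-Hilbert problem.} Fix $a>0$ and put
\[
\eta(q):=\xi_a(x_q)-\xi_a(\hat x_q)\;,\qquad E(w):=\exp\cC[\eta](w)\;.
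\]
By \eqref{xi} and \eqref{Q}, $e^{\iu\pi\eta(b)}=Q(b,a)/|Q(b,a)|$. We
substitute $q=Z(v)$ on the two sheets, and then use \eqref{dlog} and
\eqref{xi}:
\begin{align*}
\log|E^+(b)|&=\pv\int_S\frac{\xi_a(v)Z'(v)}{Z(v)-b}\,\td v\\
&=-M(a,b)+\log|\Phi_a(1-x_b)|+\log|\Phi_a(1-\hat x_b)|-\log\Phi_a(1)\;.
\end{align*}
Inserting the definition of $\Phi_a$ gives
$|E^+(b)|=b\,\Theta(a,b)\,|Q(b,a)|$. Hence
\begin{equation}
\frac{E^\pm(b)}b=\Theta(a,b)\,\big(P(b,a)\pm\iu\pi\lambda(a-w_0(b))\big)\;.
\label{Epm}
\end{equation}

\emph{Step 3: asymptotics of $E$.} As $q\to0$ we have $\eta(q)\to-1$ and
$q\eta'(q)\to0$. So $\cC[\eta](w)=(1+o(1))\log|w|$ uniformly in $\arg w$, and
$E(w)/w=\bigO(|w|^{-1/2})$ at $0$. As $q\to\infty$, the function
$\eta(q)-\frac\lambda{1+q}$ is $\bigO(q^{-2}\log q)$, with derivative
$\bigO(q^{-3}\log q)$. Therefore
\begin{equation}
E(w)=1-\frac{\lambda\log(-w)+I+o(1)}w\;,\qquad
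I:=\int_0^\infty\Big(\eta(q)-\frac\lambda{1+q}\Big)\td q\;.\label{Einf}
\end{equation}
The substitution $q=Z(v)$, with $Z'=1+\frac\lambda v+\delta'$, splits $I$ into
three integrals:
\begin{align*}
\int_S\Big(\xi_a(v)-\frac\lambda v1_{v>1}\Big)\td v&=x_a+\hat x_a-1-a\;,\\
\lambda\int_S\frac{\xi_a(v)}v\,\td v
&=\lambda\log\frac a{(x_a-1)(1-\hat x_a)}\;,\\
\int_S\xi_a(v)\,\delta'(v)\,\td v
&=-\RePart\big(\delta(1-x_a+\iu0)+\delta(1-\hat x_a+\iu0)\big)\;.
\end{align*}
The first identity is the expansion of \eqref{xi} at $u=\infty$, and the
second is \eqref{xi} at $u=1$. By Fubini's theorem, the third integral equals
$\int_Sj\,(\log\Phi_a)'$, into which we insert \eqref{dlog}. The term
$\pv\int_SjZ'/(Z-a)$ vanishes, because by (iii) the two sheets contribute
$\pm\pv\int\phi(p)\frac{\td p}{p-a}$. The term $\int_Sj(t)\,\td t/t=\delta(1)$
vanishes by (i). The two remaining terms give the stated value. In total,
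\begin{equation}
I=-\RePart(y_1(a)+y_2(a))-1-a+\lambda\log a\;.\label{sumrule}
\end{equation}

\emph{Step 4: the equation.} By \eqref{Epm}, the function
$E(w)(w-w_0(a))/w$ has the jump $2\pi\iu\lambda G(a,b)$, and it tends to $1$
at infinity. By (C) it equals $U(a,w)$. Taking real parts and using the
symmetry of $G$, we find
\[
u_1=\Theta\,(b-w_0(a))\,P(b,a)\;,\qquad u_2=\Theta\,(a-w_0(b))\,P(a,b)\;.
\]
So $E(w)P(a,w)/w$ has the jump $2\pi\iu\lambda u_2(a,b)$. By \eqref{Einf} and
\eqref{sumrule} it equals $1+a+w-\lambda\log a-\lambda\log(-w)+o(1)$ at
infinity. By (C) it coincides with $V(a,w)$, and thus
$T=\Theta\,P(a,b)\,P(b,a)$. These formulae give $TG=u_1u_2$, so $G$ is a
solution by Lemma~\ref{lem:bvp}.

Finally, $G$ determines $\Psi(a+\iu0,w)=E(w)Q(a,w)/w$, whose zeros in $\cS$
are $y_1(a)$ and $y_2(a)$. For $a\in[1,2]$, the smaller of their imaginary
parts is $-\pi\varphi(a)$. So $G$ determines $\varphi$.
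\end{proof}

For $\varphi=0$ one has $\{\Phi_a,\Phi_b\}=-M$, and \eqref{Gphi} reduces to
\eqref{factor}. The family therefore passes through $G_\lambda$.

\subsection{Rescaling}\label{sec:scale}

Let $s>0$ satisfy $s+2\lambda\log s=1$. Let $G\in\cH$ be a solution with
coupling $\lambda/s$ and associated function $\Psi$. By \eqref{UV}, the
function associated with $s^{-1}G(a/s,b/s)$ at coupling $\lambda$ is
$s\Psi(z/s,w/s)$. So by Lemma~\ref{lem:bvp}, $s^{-1}G(a/s,b/s)$ is a solution
with coupling $\lambda$. (The scale $s$ is the free mass parameter $\mu^2$ of
\cite{BGHW}.)

For $\lambda<-\frac12$, the function $s+2\lambda\log s-1$ vanishes at $s=1$,
decreases on $[1,-2\lambda]$ and tends to $+\infty$. It thus has a zero
$s>-2\lambda$. Then $\lambda/s\in(-\frac12,0)$ lies in the range of
Proposition~\ref{prop:family}. As $1/\log4>\frac12$, this proves
Theorem~\ref{thm:main}(b) for all $\lambda<0$.

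\section{Solutions with negative values}\label{sec:sign}

The last condition in Lemma~\ref{lem:bvp} is multiplicative in $\Psi$, and we
use this to prove Theorem~\ref{thm:main}(d). Let $\lambda>0$ and
$G=G_\lambda$. Put $J:=[1,3]$, and for $z\notin J$ let $k(z)$ be the root of
$k+1/k=2(z-2)$ with $|k|<1$. Then $k=\bigO(1/z)$ at infinity, and the boundary
values of $k$ on $J$ are H\"older continuous, conjugate and of modulus $1$.
For real $r$ with $|r|>1$ define
\[
\chi(z,w):=\frac{1-r\zeta}{1-\zeta/r}\;,\qquad\zeta:=k(z)^2k(w)^2\;.
\]

\begin{Proposition}\label{prop:signchange}
The product $\Psi\chi$ is the function \eqref{UV} associated with a real
symmetric solution $G^{(r)}\in\cH$. These solutions are distinct. For at
least one sign of $r$ and all large $|r|$, they take negative values.
\end{Proposition}

\begin{proof}
We have $\chi^{++}\chi^{--}=\chi^{+-}\chi^{-+}$. This is trivial if
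$a\notin J$ or $b\notin J$. For $a,b\in J$ both sides equal $r^2$, because
$|\chi|=|r|$ when $|\zeta|=1$.

Write
$\chi^{\alpha\beta}=\chi_0+\iu\alpha\chi_1+\iu\beta\chi_2-\alpha\beta\chi_{12}$
with real coefficients. As in \eqref{Psipm}, define $-\pi^2\lambda^2G^{(r)}$
to be the coefficient of $\alpha\beta$ in $(\Psi\chi)^{\alpha\beta}$:
\[
G^{(r)}=G\chi_0+\frac{u_1\chi_2+u_2\chi_1}{\pi\lambda}
+\frac{T\chi_{12}}{\pi^2\lambda^2}\;.
\]
Here $\chi_1$ vanishes for $a\notin J$ and decays in $b$, the same holds for
$\chi_2$ with $a$ and $b$ exchanged, and $\chi_{12}$ vanishes outside
$J\times J$. So the logarithmic singularities of $u_1,u_2,T$ at the axes and
the growth of $T$ play no role, and $G^{(r)}\in\cH$. It is real and
symmetric.

In each variable, the difference $\Psi\chi-\Psi$ and its jump in the other
variable decay at infinity and grow at most logarithmically at $0$. Applying
(C) twice shows that $\Psi\chi-\Psi$ is the double Cauchy integral of
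$\lambda^2(G^{(r)}-G)$. So $\Psi\chi$ is associated with $G^{(r)}$, which is a
solution by Lemma~\ref{lem:bvp}. Different $r$ give different $\Psi\chi$.

For $|r|\to\infty$ we have $\chi=-r\zeta+\bigO(1)$. Hence
$G^{(r)}=-rG'+\bigO(1)$ pointwise, where $\Psi\zeta$ is the double Cauchy
integral of $\lambda^2G'$. Since $\Psi\zeta\neq0$, there is a point at which
$G'\neq0$, and the last claim follows.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Positivity}
Our uniqueness proof uses $G>0$ to exclude zeros of $U$. We have not decided
whether the weaker assumption $G\geq0$ suffices. For $\lambda<0$ and positive
$G$, a zero of $U$ on the negative axis is unavoidable. It is the point
$w_0(a)$ of sec.~\ref{sec:neg}, and it opens the freedom that was anticipated
in \cite[sec.~8]{PW}. We do not claim that our family exhausts the positive
solutions for $\lambda<0$.

\subsection{Cut-offs and four dimensions}
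With a finite cut-off $\Lambda^2$, the function $U$ has a zero in
$(\Lambda^2,\infty)$ when $\lambda>0$. This matches the freedom in the
Carleman equation found in \cite{GW14,PW}. Theorem~\ref{thm:main}(a) shows
that no such freedom is left in the renormalised two-dimensional equation.
It would be interesting to have the same statement for the four-dimensional
solution of \cite{GHW4}.

\subsection{The matrix model}
The two-dimensional model has been constructed for all $\lambda\geq0$ by
stochastic quantisation \cite{SWW}. To identify its planar limit with
$G_\lambda$ at arbitrary coupling, it now suffices to show that the limit
points of the 2-point function are positive solutions of \eqref{NLIQ} in
$\cH$. No control of the dependence on $\lambda$ is needed.

\end{document}
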